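\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}
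\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\wf}{wf}

\begin{document}

\title{Ad-nilpotent ideals, the Shi arrangement and canonical cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Through its Shi region, a dominant alcove determines an ad-nilpotent ideal and hence a nilpotent orbit. We prove, for every simple Lie algebra, that this orbit decides exactly when the alcove is a leading term of the ideals which Springer representations generate in the group algebra of the coweight lattice. We deduce an upper and a lower bound, valid in all types, for the orbit that Lusztig attaches to the Kazhdan--Lusztig cell of the alcove. In types $E_6$ and $G_2$ the bounds show that the special piece of Lusztig's orbit is dual to the orbit of the ideal. This extends the description of canonical cells by Shi regions in type $A$. In type $B_3$ we disprove a conjecture of Sommers on these cells.
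\end{abstract}

\maketitle

\section{Introduction}

Let $\frg$ be a complex simple Lie algebra with adjoint group $G$. Choose a maximal torus $T$ and a Borel subgroup $B\supset T$. They give roots $\Delta\supset\Delta^+$, root spaces $\frg_\alpha$, the nilradical $\frn$ and the Weyl group $W$. The roots span a Euclidean space $V$, and we write $H_{\alpha,k}=\{v\in V\mid (v,\alpha)=k\}$. The coweight lattice
$$X=\{v\in V\mid (v,\alpha)\in\bbZ \text{ for all }\alpha\in\Delta\}$$
is identified with the cocharacter lattice of $T$, and $\hW=X\rtimes W$ is the extended affine Weyl group. Let $G^\vee$ be the Langlands dual group, with Lie algebra $\frg^\vee$. Nilpotent orbits are ordered by inclusion of closures.

The \emph{Shi arrangement} consists of the $H_{\alpha,0}$ and $H_{\alpha,1}$ for $\alpha\in\Delta^+$. By \cite{S2}, its dominant regions correspond to the \emph{ad-nilpotent ideals}, that is, the $B$-stable subspaces of $\frn$. The ideal of a region is the sum of the $\frg_\alpha$ such that $(v,\alpha)>1$ on the region. Dong \cite{Do} extended this bijection to parabolic subalgebras and studied the resulting subarrangements. We return here to the purpose for which the arrangement was invented in \cite{S1}, the description of Kazhdan--Lusztig cells.

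It is convenient to label dominant alcoves by coweights. Fix a point $\mu$ of the fundamental alcove $A_0$. For $\lambda\in X$, let $A_\lambda$ be the dominant alcove in the $W$-orbit of $A_0-\lambda$. Every dominant alcove is of this form. Let $\ell(\lambda)$ be the number of hyperplanes $H_{\alpha,k}$, with $\alpha\in\Delta^+$ and $k\in\bbZ$, that strictly separate $\lambda$ from $\mu$. Put
\begin{equation}\label{ideal}
\Phi_\lambda=\{\alpha\in\Delta\mid(\mu-\lambda,\alpha)>1\},\qquad
\fri_\lambda=\bigoplus_{\alpha\in\Phi_\lambda}\frg_\alpha .
\end{equation}
Then $\fri_\lambda$ is $W$-conjugate to the ideal of the Shi region containing $A_\lambda$. Let $\caO_\lambda$ be the nilpotent orbit that meets $\fri_\lambda$ densely.

A second orbit comes from the Hecke algebra. Let $x_\lambda$ be the shortest element of $\hW$ taking $0$ to $\lambda$. It has length $\ell(\lambda)$, and $x_\lambda^{-1}A_0=A_\lambda$. Lusztig \cite{L4} matched the two-sided cells of $\hW$ with the nilpotent orbits of $\frg^\vee$. We write $\caO^\vee_\lambda$ for the orbit of the cell containing $x_\lambda$. The dominant alcoves with a given $\caO^\vee_\lambda$ form a \emph{canonical cell} \cite{LX}. These orbits also give the supports of tilting modules for quantum groups \cite{B1}.

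Let $d$ be the Lusztig--Spaltenstein--Barbasch--Vogan duality between the nilpotent orbits of $\frg$ and of $\frg^\vee$, taken in either direction. Then $\spc(\caO)=d^2(\caO)$ is the smallest special orbit above $\caO$. The fibres of $\spc$ are the \emph{special pieces}. In type $A$ the two orbits above are related as follows.

\begin{thm}\label{thm-A}\emph{(Shi, Lusztig, Lawton \cite{S1,L1,La})}
In type $A$ we have $\caO^\vee_\lambda=d(\caO_\lambda)$ for all $\lambda\in X$.
\end{thm}

This fails already in types $B_2$ and $G_2$. Gunnells and Sommers \cite{GS} studied the partition of the dominant chamber by the value of $\caO_\lambda$, whose parts they call \emph{$N$-regions}. The last conjecture of \cite{GS}, due to Sommers, relates this partition to canonical cells. It implies that
\begin{equation}\label{sommers}
\caO^\vee_\lambda=d(\caO_\lambda,C)\quad\text{for some conjugacy class $C$ of $A(\caO_\lambda)$}.
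\end{equation}
Here $A(\caO)$ is the component group of a centralizer, and $d(\caO,C)\le d(\caO)$ is the duality of \cite{So2}.

Our main result gives the $N$-regions an exact representation-theoretic meaning in every type. Normalize the Springer correspondence so that the trivial representation of $W$ belongs to the regular orbit. For an irreducible representation $\sigma$ of $W$, let $\Spr(\sigma)$ be its orbit in $\frg$, and put
$$\wf(\sigma)=\Spr(\sigma\otimes\sgn).$$
The group algebra $\bbC[X]$ has basis $e^\lambda$ and carries an action of $\hW$. We say that $f\in\bbC[X]$ has \emph{leading term} $\lambda$ if $f$ is a nonzero multiple of $e^\lambda$ plus a combination of the $e^{\lambda'}$ with $\ell(\lambda')<\ell(\lambda)$.

\begin{thm}\label{thm-main}
Let $\caC$ be a closed $G$-stable subset of the nilpotent cone of $\frg$. Let $\caI_\caC$ be the ideal of $\bbC[X]$ generated by the $\sigma$-isotypic components for all $\sigma$ with $\wf(\sigma)\not\subset\caC$.
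\begin{itemize}
\item[(i)] Some element of $\caI_\caC$ has leading term $\lambda$ if and only if $\fri_\lambda\not\subset\caC$.
\item[(ii)] The $e^\lambda$ with $\fri_\lambda\subset\caC$ form a basis of $\bbC[X]/\caI_\caC$.
\end{itemize}
\end{thm}

Canonical cells are also sets of leading terms, and this allows us to compare the two partitions. Let $T^\vee=\Hom(X,\bbC^*)\subset G^\vee$. For $s\in T^\vee$, the centralizer $Z(s)$ is connected, and its Weyl group is the stabilizer $W_s$. For a nilpotent element $e$ of $\operatorname{Lie}Z(s)$, let $\sigma^s_e$ be the Springer representation of $W_s$ attached to $e$ and the trivial local system. Put
$$R(s,e)=\Ind_{W_s}^W\sigma^s_e .$$

\begin{thm}\label{thm-cells}
Let $\frg$ be of any type and let $\lambda\in X$.
\begin{itemize}
\item[(i)] We have $\caO^\vee_\lambda\le d(\caO_\lambda)$.
\item[(ii)] There is a pair $(s,e)$ as above, with $e$ in the closure of $\caO^\vee_\lambda$, such that $\wf(\sigma)\le\caO_\lambda$ for every irreducible constituent $\sigma$ of $R(s,e)$.
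\end{itemize}
\end{thm}

Part (i) is the inequality predicted by (\ref{sommers}), and part (ii) bounds $\caO^\vee_\lambda$ from below. The two bounds determine the special piece of $\caO^\vee_\lambda$ whenever $\caO_\lambda$ satisfies a condition on the characters of $W$; see Corollary \ref{cor-unob}. In types $A$, $G_2$ and $E_6$ every orbit satisfies it. We recover Theorem \ref{thm-A} and obtain the first half of the following

\begin{thm}\label{thm-types}
In types $G_2$ and $E_6$ we have $\spc(\caO^\vee_\lambda)=d(\caO_\lambda)$ for all $\lambda\in X$. In type $B_3$ both this equality and \emph{(\ref{sommers})} fail for some $\lambda$.
\end{thm}

Thus fourteen of the twenty-one canonical cells of type $E_6$ are explicit unions of Shi regions. So is the union of the cells in each of the three remaining special pieces. We treat only dominant alcoves, and we do not separate the cells inside a special piece. In types other than $A$, $G_2$ and $E_6$, what we prove about cells is Theorem \ref{thm-cells} and Corollary \ref{cor-unob}, and not a complete description.

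Several ideas below have precedents. In type $A$, close relatives of Theorem \ref{thm-main} are the descent bases of Garsia--Procesi rings \cite{CC} and the Gr\"obner bases of Specht ideals \cite{MOY}. Section 3 uses patterns for reflection subgroups in the manner of Billey and Braden \cite{BB}. Detecting a nilpotent orbit by Weyl group types goes back to Barbasch and Moy \cite{BM}. Section 4 is modelled on the use of nilpotent singular support in the geometric Langlands program \cite{NY,FR}.

Section 2 recalls what we need about the finite Weyl group. Section 3 constructs elements of $\caI_\caC$ with prescribed leading terms. Section 4 constructs linear forms that vanish on $\caI_\caC$, and finishes the proof of Theorem \ref{thm-main}. Theorem \ref{thm-cells} is proved in Section 5, and Theorem \ref{thm-types} in Sections 6 and 7.

\section{Springer representations and Euler obstructions}

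\subsection{Families and duality}\label{families}
The irreducible representations of $W$ are divided into families, one for each two-sided cell of $W$. Each family has a special orbit in $\frg$ and a special orbit in $\frg^\vee$, namely the Springer orbits of its special member. We use the following standard facts; see \cite[Chapters 12 and 13]{Ca}, \cite{BV}, \cite{GM} and \cite[\S6.5]{GP}.
\begin{itemize}
\item[(F1)] The orbit $\Spr(\sigma)$ lies in the closure of the special orbit of the family of $\sigma$.
\item[(F2)] Let $\sigma$ be attached to the trivial local system on $\caO$. Then $d(\caO)$ is the special orbit, in the dual Lie algebra, of the family of $\sigma\otimes\sgn$. The map $d$ reverses the order, and $d^3=d$.
\item[(F3)] Suppose that $Z(s)$ is a Levi subgroup of $G^\vee$. Then $R(s,e)\otimes\sgn$ has a constituent in the family whose special orbit in $\frg$ is $d(G^\vee e)$.
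\end{itemize}
Fact (F3) holds because $d$ turns inclusion of Levi subgroups into induction of orbits, while truncated induction of a member of a family is a nonzero sum of members of the induced family.

\subsection{Constructible functions}\label{constr}
Let $Z$ be an irreducible closed subvariety of a smooth complex variety $Y$. MacPherson's local Euler obstruction $\Eu_Z$ is a constructible function supported on $Z$ \cite{M}. It equals $1$ on the smooth locus of $Z$, does not depend on the embedding of $Z$, and is compatible with smooth pullback.

Every constructible function is uniquely a sum $\phi=\sum m_Z\Eu_Z$. Let $\Sing(\phi)\subset T^*Y$ be the union of the conormal varieties of the $Z$ with $m_Z\ne0$. It is the support of the characteristic cycle of $\phi$.

Let $\pi:Y\to Y'$ be smooth and proper, and let $\pi_*$ be integration along the fibres with respect to the Euler characteristic. The functoriality of characteristic cycles, see \cite{Ke} or \cite[\S\S9.4, 9.7]{KS}, gives the following estimate.
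\begin{itemize}
\item[(SS)] Each point of $\Sing(\pi^*\pi_*\phi)$ has the form $(y,\pi^*\xi)$, where $\xi$ is a covector at $\pi(y)$ such that $(y',\pi^*\xi)\in\Sing(\phi)$ for some $y'$ in the fibre of $y$.
\end{itemize}
All of this commutes with smooth base change. It therefore applies to smooth algebraic stacks and representable maps $\pi$.

\subsection{The flag variety}
Let $B^-$ be the opposite Borel subgroup. We regard $B^-$-invariant functions on $B\backslash G$ as functions on $W$. For $y\in W$, let $\eu_y$ be the Euler obstruction of the closure of $B\backslash ByB^-$. Then $\eu_y(y)=1$, and $\eu_y(y')=0$ unless $y'\ge y$ in the Bruhat order. The conormal space of the orbit at $y$ is
$$\frn_y=\bigoplus_{\alpha>0,\ y^{-1}\alpha<0}\frg_\alpha .$$

\begin{thm}\label{thm-finite}\emph{(Kazhdan--Lusztig \cite{KL1}, Kashiwara--Tanisaki \cite{KT})}
Let $W$ act on the functions on $W$ by left translation. The $\eu_y$ with $\frn_y\subset\caC$ span the sum of the $\sigma$-isotypic components with $\wf(\sigma)\subset\caC$.
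\end{thm}

Indeed, by \cite{KT} characteristic cycles identify this module with the top homology of the Steinberg variety. The filtration of the latter by nilpotent orbits defines the Springer correspondence; see also \cite[\S\S3.4--3.6]{CG}. The twist by $\sgn$ is fixed by the case $\caC=\{0\}$, where the span consists of the constant functions.

\begin{cor}\label{cor-finite}
Suppose that $\frn_y\not\subset\caC$. Then some element $y+\sum_{y'<y}a_{y'}y'$ of $\bbC[W]$ lies in the sum of the $\sigma$-isotypic components with $\wf(\sigma)\not\subset\caC$.
\end{cor}

\begin{proof}
Take the element indexed by $y$ in the basis dual to $(\eu_{y'})$. It has the required form by triangularity, and it annihilates the span in Theorem \ref{thm-finite}. Since representations of $W$ are self-dual, that annihilator is the sum of the remaining isotypic components.
\end{proof}

\section{Elements with a prescribed leading term}

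Fix $\lambda\in X$. For $p\in X$, consider
$$\Psi_p=\{\alpha\in\Delta\mid(\mu-p,\alpha)>0\},\qquad
N_p=\{\alpha\in\Delta\mid(\mu,\alpha)>(p,\alpha)>(\lambda,\alpha)\}.$$
The set $\Psi_p$ is a positive system. In this section, dominance and the Bruhat order of $W$ refer to $\Psi_p$. Write $\lambda-p=y\nu$, with $\nu$ dominant and $y$ minimal in its coset modulo the stabilizer of $\nu$. The minimality of $y$ gives
\begin{equation}\label{Np}
\{\alpha\in\Psi_p\mid y^{-1}\alpha\notin\Psi_p\}=\{\alpha\in\Psi_p\mid(\lambda-p,\alpha)<0\}=N_p .
\end{equation}

\begin{lemma}\label{lemma-pattern}
Let $a=y+\sum_{y'<y}a_{y'}y'\in\bbC[W]$. Then $e^p\cdot a(e^\nu)$ has leading term $\lambda$.
\end{lemma}

\begin{proof}
We must show that $\ell(p+y'\nu)<\ell(\lambda)$ for $y'<y$. Choose a chain $y'=y_0<\dots<y_m=y$ with $y_{i-1}=s_{\beta_i}y_i$, where $\beta_i\in\Psi_p$ and $y_i^{-1}\beta_i\notin\Psi_p$. Then $(y_i\nu,\beta_i)\le0$.

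If equality holds, then $y_{i-1}\nu=y_i\nu$. Otherwise the hyperplane $H_{\beta_i,(p,\beta_i)}$ strictly separates $\mu$ from $p+y_i\nu$. Reflection in such a hyperplane decreases $\ell$, so $\ell(p+y_{i-1}\nu)<\ell(p+y_i\nu)$. The second case occurs at least once, because $y'\nu\ne y\nu$ by the minimality of $y$.
\end{proof}

\begin{lemma}\label{lemma-point}
Let $\caO$ be a nilpotent orbit meeting $\fri_\lambda$. Then there is $p\in X$ such that $\caO$ meets $\bigoplus_{\alpha\in N_p}\frg_\alpha$.
\end{lemma}

\begin{proof}
The subspace $\fri_\lambda$ is stable under the Borel subgroup $B'\supset T$ whose roots are positive on $\mu-\lambda$. Take $e\in\caO$ and a Levi subgroup $L$ such that $e$ is distinguished in $\frl=\operatorname{Lie}L$. Let $h$ be the cocharacter of $L$ given by an $\mathfrak{sl}_2$-triple in $\frl$ containing $e$. Let $S$ be the torus generated by the image of $h$ and the connected centre of $L$.

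The torus $S$ rescales $e$, so it acts on the nonempty projective variety
$$\{gB'\in G/B'\mid \Ad(g^{-1})e\in\fri_\lambda\}.$$
Let $gB'$ be a fixed point. Then $g^{-1}Sg\subset B'$, and after multiplying $g$ on the right by an element of $B'$ we have $g^{-1}Sg\subset T$. Conjugating everything by $g^{-1}$, we may thus assume that
$$e\in\fri_\lambda,\qquad h\in X,\qquad T\subset L .$$

Distinguished nilpotent elements are even \cite[\S5.7]{Ca}, so $(h,\alpha)$ is even for every root $\alpha$ of $L$. A base of the roots of $L$ extends to a base of $\Delta$. Hence there is $\eta\in X$ with $(\eta,\alpha)=(h,\alpha)/2$ for all roots $\alpha$ of $L$. Put $p=\lambda+\eta$.

If $e$ has a nonzero component in $\frg_\alpha$, then $\alpha$ is a root of $L$ with $(h,\alpha)=2$, and $\alpha\in\Phi_\lambda$. Therefore
$$(\mu,\alpha)>(\lambda,\alpha)+1=(p,\alpha)>(\lambda,\alpha),$$
which says that $\alpha\in N_p$.
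\end{proof}

\begin{rmk}
The fixed point step gives what is called strong property D in \cite[\S4]{GS}. It is a standard use of Borel's theorem, and we claim no novelty for it.
\end{rmk}

\begin{cor}\label{cor-lead}
If $\fri_\lambda\not\subset\caC$, then $\caI_\caC$ contains an element with leading term $\lambda$.
\end{cor}

\begin{proof}
Choose $p$ as in Lemma \ref{lemma-point} for the orbit $\caO_\lambda$. By (\ref{Np}), Corollary \ref{cor-finite} applies to $y$ and the positive system $\Psi_p$. Let $a$ be the element it provides. Then $a(e^\nu)$ lies in the sum of the isotypic components that generate $\caI_\caC$. Now apply Lemma \ref{lemma-pattern}.
\end{proof}

\section{Linear forms from bundles on the projective line}

We identify the dual of $\bbC[X]$ with the space of all functions on $X$. For each $\lambda$ with $\fri_\lambda\subset\caC$, we shall construct a function that annihilates $\caI_\caC$ and detects the leading term $\lambda$.

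\subsection{The stack}
Put $K=\bbC((z))$ and $R=\bbC[z^{-1}]$. Let $\bfI\subset G(\bbC[[z]])$ be the inverse image of $B$. The quotient
$$\caB=[\,\bfI\backslash G(K)/G(R)\,]$$
is the moduli stack of $G$-bundles on $\bbP^1$ with a reduction to $B$ at $z=0$. It is a smooth algebraic stack, locally of finite type. The same holds when $\bfI$ is replaced by any parahoric subgroup \cite{He}.

By the Birkhoff decomposition, the points of $\caB$ are the double cosets $b_\lambda=\bfI z^{-\lambda}G(R)$ for $\lambda\in X$. We let $z^{-\lambda}$ represent the translation by $\lambda$ in $\hW$.

Attach to the root space $\frg_\alpha z^k$ the affine function $a(v)=(v,\alpha)+k$. This root space lies in $\operatorname{Lie}\bfI$ if and only if $a(\mu)>0$. It lies in $\Ad(z^{-\lambda})\frg(R)$ if and only if $a(\lambda)\le0$. The cotangent space at $b_\lambda$ is the annihilator of the sum of these two subalgebras under the residue pairing. Hence
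\begin{equation}\label{cotangent}
T^*_{b_\lambda}\caB=\bigoplus_{a(\mu)>0>a(\lambda)}\frg_\alpha z^k\,\frac{dz}{z}.
\end{equation}
This is also the conormal space of the stratum $b_\lambda$, which therefore has codimension $\ell(\lambda)$.

A root $\alpha$ occurs in (\ref{cotangent}) if and only if some integer $k$ satisfies $-(\mu,\alpha)<k\le-(\lambda,\alpha)-1$. This happens exactly when $\alpha\in\Phi_\lambda$. It is in this way that the Shi arrangement enters.

A covector on $\caB$ is a Higgs field: a one-form on $\bbP^1\setminus\{0\}$ with values in the adjoint bundle, subject to a condition at $0$. Let $\Lambda_\caC\subset T^*\caB$ consist of the Higgs fields that take values in $\caC$ at every point of $\bbP^1\setminus\{0\}$. This makes sense because $\caC$ is $G$-stable and conical, and $\Lambda_\caC$ is closed because $\caC$ is closed. By the previous paragraph,
\begin{equation}\label{conormal}
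T^*_{b_\lambda}\caB\subset\Lambda_\caC\iff\fri_\lambda\subset\caC .
\end{equation}

Every function on $X$ is a locally constructible function on $\caB$. Let $\Eu_\lambda$ be the Euler obstruction of the closure of $b_\lambda$. The other points of this closure have larger codimension, so
\begin{equation}\label{triangular}
\Eu_\lambda(\lambda)=1,\qquad \Eu_\lambda(\lambda')=0\quad\text{if }\lambda'\neq\lambda\text{ and }\ell(\lambda')\le\ell(\lambda).
\end{equation}
Thus every function is uniquely a locally finite sum $\sum m_\lambda\Eu_\lambda$. Define
$$\caV_\caC=\{\phi\mid\Sing(\phi)\subset\Lambda_\caC\}.$$
By (\ref{conormal}), a function belongs to $\caV_\caC$ if and only if $m_\lambda=0$ whenever $\fri_\lambda\not\subset\caC$.

\subsection{The action of $\hW$}

\begin{lemma}\label{lemma-stable}
The space $\caV_\caC$ is stable under $\hW$.
\end{lemma}

\begin{proof}
The group $\hW$ is generated by its simple reflections and its elements of length zero. An element of length zero normalizes $\bfI$. It acts by an automorphism of $\caB$ that does not change the bundle away from $0$, and so it preserves $\Lambda_\caC$.

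Let $r$ be a simple reflection, possibly the affine one, and let $\mathbf P_r\supset\bfI$ be the corresponding parahoric subgroup. The map
$$\pi:\caB\to[\,\mathbf P_r\backslash G(K)/G(R)\,]$$
is a $\bbP^1$-bundle. The torus $T$ acts on the fibre through $b_\lambda$ with two fixed points, which represent $b_\lambda$ and $b_{r\lambda}$. The Euler integral of a $T$-invariant function on $\bbP^1$ is the sum of its values at the fixed points. Hence
$$(\pi^*\pi_*\phi)(\lambda)=\phi(\lambda)+\phi(r\lambda).$$

The map $\pi$ also leaves the bundle unchanged away from $0$. So the pullbacks of one covector to the various points of a fibre are the same Higgs field on $\bbP^1\setminus\{0\}$. By (SS), the operator $\pi^*\pi_*=1+r$ preserves $\caV_\caC$.
\end{proof}

\begin{lemma}\label{lemma-types}
If the irreducible representation $\sigma$ of $W$ occurs in $\caV_\caC$, then $\wf(\sigma)\subset\caC$.
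\end{lemma}

\begin{proof}
Let $\psi=\sum m_\lambda\Eu_\lambda$ be a nonzero $\sigma$-isotypic element of $\caV_\caC$. Let $\pi:\caB\to\operatorname{Bun}_G(\bbP^1)$ forget the reduction at $0$. The points of $\operatorname{Bun}_G(\bbP^1)$ correspond to the $W$-orbits in $X$.

Among the orbits on which $\psi$ is not identically zero, choose $W\nu$ such that the point $\beta=\pi(b_\nu)$ has the least codimension. Take $\nu$ dominant for $\Delta^+$. Let $U$ be the open substack consisting of $\beta$ and all points of smaller codimension. Then $Y=\pi^{-1}(\beta)$ is smooth and closed in $\pi^{-1}(U)$.

The function $\psi$ vanishes on the open substack $\pi^{-1}(U)\setminus Y$. Hence $m_\lambda=0$ for all $b_\lambda$ in that substack. The $\Eu_\lambda$ with $b_\lambda\notin\pi^{-1}(U)$ vanish on $\pi^{-1}(U)$. Therefore
$$\psi|_Y=\sum_{\lambda\in W\nu}m_\lambda\Eu_\lambda|_Y .$$

The stack $Y$ is the quotient of $B\backslash G$ by the automorphism group of $\beta$. This group acts through the parabolic subgroup $P\supset B^-$ whose roots satisfy $(\nu,\alpha)\le0$. The point $y\in W$ of $B\backslash G$ maps to $b_{y\nu}$.

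Write $\lambda=y\nu$ with $y$ minimal in its coset. Then $ByB^-$ is dense in $ByP$. Since the Euler obstruction is intrinsic and compatible with smooth pullback, $\Eu_\lambda|_Y$ pulls back to $\eu_y$.

Let $\alpha$ be a root of $\frn_y$. The minimality of $y$ gives $(\lambda,\alpha)\le-1$, and we have $(\mu,\alpha)>0$. So $\alpha\in\Phi_\lambda$, and $\frn_y\subset\fri_\lambda$. In particular, $m_\lambda\neq0$ implies $\frn_y\subset\caC$.

It follows that the function $w\mapsto\psi(w\nu)$ on $W$ is a combination of the $\eu_y$ with $\frn_y\subset\caC$. This function is nonzero and $\sigma$-isotypic. Theorem \ref{thm-finite} gives $\wf(\sigma)\subset\caC$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By Lemma \ref{lemma-types}, every function in $\caV_\caC$ annihilates the isotypic components that generate $\caI_\caC$. By Lemma \ref{lemma-stable}, it also annihilates their translates, which span $\caI_\caC$. Hence $\Eu_\lambda$ annihilates $\caI_\caC$ whenever $\fri_\lambda\subset\caC$.

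By (\ref{triangular}), no element of $\caI_\caC$ has such a $\lambda$ as its leading term. Together with Corollary \ref{cor-lead}, this proves (i).

For (ii), Corollary \ref{cor-lead} and induction on $\ell$ show that the $e^\lambda$ with $\fri_\lambda\subset\caC$ span the quotient. Suppose that a nonzero combination of them lies in $\caI_\caC$. Choose $\lambda$ in its support with $\ell(\lambda)$ maximal. By (\ref{triangular}), the value of $\Eu_\lambda$ on the combination is the coefficient of $e^\lambda$. This is a contradiction. \qed

\begin{example}
Let $\frg=\mathfrak{sl}_2$, so that $X=\bbZ$ and $0<\mu<1$, and let $\caC=\{0\}$. Then $\caI_\caC$ is generated by $e^1-e^{-1}$. The quotient has basis $e^0,e^1$, and $0,1$ are precisely the integers $\lambda$ with $|\mu-\lambda|<1$.
\end{example}

\section{Canonical cells: all types}

\subsection{The cell filtration}
Let $H=\bbC[\hW]$. For $x\in\hW$, put
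$$c_x=\sum_{y\le x}(-1)^{\ell(y)}P_{y,x}(1)\,y ,$$
where the $P_{y,x}$ are the Kazhdan--Lusztig polynomials. This is the image of the usual basis element $C'_x$, at $q=1$, under the sign automorphism. It has the same structure constants as $C'_x$, and $c_r=1-r$ for a simple reflection $r$.

Write $\caO^\vee(x)$ for the Lusztig orbit of the two-sided cell of $x$. We use two properties.
\begin{itemize}
\item[(C1)] If $x'\le_{LR}x$, then $\caO^\vee(x')\le\caO^\vee(x)$ \cite[Theorem 4]{B2}.
\item[(C2)] If $x\in W$, then $\caO^\vee(x)$ is the special orbit in $\frg^\vee$ of the family of $x$ \cite[Theorem 4.8 and \S6]{L4}.
\end{itemize}

In the module $\bbC[X]=\bbC[\hW/W]$, we have $c_xe^0=0$ unless $x$ is minimal in $xW$. The element $c_\lambda=c_{x_\lambda}e^0$ has leading term $\lambda$, and the $c_\lambda$ form a basis. For a closed union $Z$ of nilpotent orbits of $\frg^\vee$, let $M_Z$ be the span of the $c_\lambda$ with $\caO^\vee_\lambda\subset Z$. By (C1) it is an $H$-submodule, and in particular an ideal of $\bbC[X]$. By triangularity,
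\begin{equation}\label{cell-lead}
\text{$M_Z$ contains an element with leading term $\lambda$}\iff\caO^\vee_\lambda\subset Z .
\end{equation}

\begin{lemma}\label{lemma-family}
Suppose that the special orbit in $\frg^\vee$ of the family of $\sigma$ lies in $Z$. Then $M_Z$ contains the $\sigma$-isotypic component of $\bbC[X]$.
\end{lemma}

\begin{proof}
The central idempotent of $\sigma$ in $\bbC[W]$ is a combination of the $c_y$, $y\in W$, with $y$ in or below the cell of $\sigma$. By (C1) and (C2), these $y$ satisfy $\caO^\vee(y)\subset Z$. By (C1) again, $c_y\bbC[X]\subset M_Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cells}(i)}
Let $\caC$ be the union of the orbits whose closure does not contain $\caO_\lambda$. This set is closed. Let $Z$ be the closure of $d(\caO_\lambda)$.

Suppose that $\wf(\sigma)\not\subset\caC$, that is, $\Spr(\sigma\otimes\sgn)\ge\caO_\lambda$. By (F1), the special orbit $\caO_1\subset\frg$ of the family of $\sigma\otimes\sgn$ satisfies $\caO_1\ge\caO_\lambda$. By (F2), the family of $\sigma$ has the special orbit $d(\caO_1)\le d(\caO_\lambda)$ in $\frg^\vee$. So Lemma \ref{lemma-family} gives $\caI_\caC\subset M_Z$.

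Since $\fri_\lambda\not\subset\caC$, Corollary \ref{cor-lead} and (\ref{cell-lead}) give $\caO^\vee_\lambda\subset Z$. \qed

\subsection{Simple quotients of a canonical cell}
For the other bound we need Lusztig's asymptotic algebra. Let $\bfc$ be a two-sided cell with orbit $\caO^\vee$. Let $H_\bfc$ be the subquotient bimodule of $H$ with basis $c_x$, $x\in\bfc$. The based algebra $J_\bfc$ has basis $t_x$, $x\in\bfc$. Its unit is $1=\sum t_\delta$, where $\delta$ runs over the distinguished involutions in $\bfc$.

We identify $H_\bfc$ with $J_\bfc$ by $c_x\mapsto t_x$. By \cite{L2}, the left action of $H$ commutes with right multiplication in $J_\bfc$, and the right action of $H$ commutes with left multiplication. So the left action is given by a homomorphism $\varphi:H\to J_\bfc$, $\varphi(u)=u\cdot1$. Every $J_\bfc$-module becomes an $H$-module through $\varphi$. Note that $\varphi(c_x)=0$ unless $\bfc\le_{LR}x$.

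Let $P\in J_\bfc$ be the result of letting $\sum c_\delta$ act on $1$ from the right. For $x\in\bfc$, the element $\varphi(c_x)$ is the product $c_x\sum c_\delta$ in $H_\bfc$. The second commutation rule therefore gives
\begin{equation}\label{P}
\varphi(c_x)=t_xP\qquad(x\in\bfc).
\end{equation}

For a pair $(s,e)$, let $\caB^s_e$ be the Springer fibre of $e$ in $Z(s)$, and let $A(s,e)$ be the component group of the centralizer of $e$ in $Z(s)$. For a $W_s$-module $\tau$, put
$$L(s,\tau)=\Ind_{X\rtimes W_s}^{\hW}(s\otimes\tau).$$
This module is simple when $\tau$ is. We quote the following results.
\begin{itemize}
\item[(J1)] On every simple $J_\bfc$-module, some $c_x$ with $x\in\bfc$ acts nontrivially \cite[Theorem 3.4]{L3}; see also \cite{Xi}.
\item[(J2)] The simple $J_\bfc$-modules $E(s,e,\rho)$ are indexed by the conjugacy classes of triples, where $e\in\caO^\vee$ and $\rho$ is an irreducible representation of $A(s,e)$ occurring in $H^*(\caB^s_e)$. As an $H$-module, $E(s,e,\rho)$ has the same composition factors as $L\big(s,\Hom_{A(s,e)}(\rho,H^*(\caB^s_e))\big)$.
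\item[(J3)] Each constituent of the $W_s$-module $\Hom_{A(s,e)}(\rho,H^*(\caB^s_e))$ is either the Springer representation of $(e,\rho)$, or that of a pair $(e',\rho')$ with $e'$ in a strictly larger $Z(s)$-orbit. The trivial representation occurs only if $\rho=1$.
\end{itemize}
Here (J2) is \cite[Theorems 4.2 and 4.8]{L4}, combined with the description of the standard modules of \cite{KL2} at $q=1$; see \cite{Ka,ABP}. For (J3), see \cite{BoM}.

\begin{lemma}\label{lemma-quotient}
Let $\caO^\vee$ be an orbit that is open in the closed set $Z$. Then every simple quotient of the $H$-module $M_Z/M_{Z\setminus\caO^\vee}$ has the form $L(s,\sigma^s_e)$ with $e\in\caO^\vee$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the sum of the $t_\delta$ with $\delta$ minimal in $\delta W$. Descent sets are constant on one-sided cells, so the module in question is $J_\bfc\epsilon$. Let $F$ be a maximal $H$-submodule, and put $L=J_\bfc\epsilon/F$.

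By (\ref{P}) we have $J_\bfc PF\subset F$. So $J_\bfc PF$ is a proper $J_\bfc$-submodule of the cyclic module $J_\bfc\epsilon$, and lies in a maximal one, say $F'$. Put $E=J_\bfc\epsilon/F'$. By (J1) and (\ref{P}), $PE\ne0$.

If $F'\not\subset F$, then $F+F'=J_\bfc\epsilon$. This gives $PJ_\bfc\epsilon\subset PF+F'\subset F'$, contrary to $PE\neq0$. Hence $F'\subset F$, and $L$ is a quotient of $E$. Moreover $J_\bfc PE=E$, so some $c_x$ with $x\in\bfc$ acts nontrivially on $L$.

Write $E=E(s,e,\rho)$. Let $r$ be a simple reflection of $W$. The element $\varphi(1-r)$ is a combination of the $t_x$ with $rx<x$, so $\epsilon\varphi(1-r)=0$. Thus $E\to\epsilon E$ is a $W$-invariant map, and it is nonzero because $E$ is generated by the image of $\epsilon$. So $E$ contains the trivial representation of $W$. By (J2), (J3) and Frobenius reciprocity, $\rho=1$.

Suppose that $L\ne L(s,\sigma^s_e)$. By (J2) and (J3), $L$ is then a composition factor of some $E(s,e',\rho')$ with $e'$ in a strictly larger $Z(s)$-orbit. Each $Z(s)$-orbit is open in the intersection of its $G^\vee$-orbit with $\operatorname{Lie}Z(s)$. Hence $G^\vee e'$ is strictly larger than $\caO^\vee$. By (C1), the cell $\bfc'$ of $e'$ does not satisfy $\bfc'\le_{LR}\bfc$. So all $c_x$ with $x\in\bfc$ act by zero on $E(s,e',\rho')$, and hence on $L$. This is a contradiction.
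\end{proof}

\subsection{Proof of Theorem \ref{thm-cells}(ii)}
Let $\caC$ be the closure of $\caO_\lambda$. Then $\fri_\lambda\subset\caC$, so $c_\lambda\notin\caI_\caC$ by Theorem \ref{thm-main}. We may therefore choose a minimal closed union of orbits $Z$, inside the closure of $\caO^\vee_\lambda$, such that $M_Z\not\subset\caI_\caC$.

Let $\caO^\vee$ be an open orbit in $Z$. By minimality, the image of $M_Z$ in $\bbC[X]/\caI_\caC$ is a nonzero quotient of $M_Z/M_{Z\setminus\caO^\vee}$. This image is finitely generated, because $\bbC[X]$ is noetherian. So it has a simple quotient, which by Lemma \ref{lemma-quotient} is $L(s,\sigma^s_e)$ for some $e\in\caO^\vee$.

The restriction of $L(s,\sigma^s_e)$ to $W$ is $R(s,e)$. By the definition of $\caI_\caC$, every irreducible representation $\sigma$ of $W$ occurring in $\bbC[X]/\caI_\caC$ has $\wf(\sigma)\subset\caC$. \qed

\subsection{When the bounds meet}

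\begin{defi}
We call a nilpotent orbit $\caO$ of $\frg$ \emph{unobstructed} if $d(G^\vee e)\le\spc(\caO)$ for every pair $(s,e)$ such that all constituents $\sigma$ of $R(s,e)$ satisfy $\wf(\sigma)\le\caO$.
\end{defi}

There are only finitely many representations $R(s,e)$. So this is a finite condition on the characters of $W$ and the Springer correspondence.

\begin{cor}\label{cor-unob}
If $\caO_\lambda$ is unobstructed, then $\spc(\caO^\vee_\lambda)=d(\caO_\lambda)$.
\end{cor}

\begin{proof}
With $e$ as in Theorem \ref{thm-cells}(ii), we have $d(\caO^\vee_\lambda)\le d(G^\vee e)\le\spc(\caO_\lambda)$. Applying $d$ gives $\spc(\caO^\vee_\lambda)\ge d(\caO_\lambda)$. The opposite inequality follows from Theorem \ref{thm-cells}(i), since $d(\caO_\lambda)$ is special.
\end{proof}

\section{Canonical cells: types $A$, $G_2$ and $E_6$}

We show that in these types every orbit is unobstructed. By Corollary \ref{cor-unob}, this proves Theorem \ref{thm-A} and the first assertion of Theorem \ref{thm-types}. It suffices to find, for each pair $(s,e)$, a constituent $\tau$ of $R(s,e)\otimes\sgn$ such that
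\begin{equation}\label{goal}
\spc(\Spr(\tau))\ge d(G^\vee e).
\end{equation}

\subsection{Type $A$}
Every $Z(s)$ is a Levi subgroup and every family has a single member. So (\ref{goal}) follows from (F3).

\subsection{Type $G_2$}
The special orbits are the zero, subregular and regular ones. If $e$ is regular in $\frg^\vee$, then $d(G^\vee e)=0$ and there is nothing to prove. If $e=0$, then $R(s,e)\otimes\sgn$ contains the trivial representation, whose orbit is regular.

In all other cases $d(G^\vee e)$ is subregular. The representation $R(s,e)$ is not a multiple of the trivial one, since that would force $W_s=W$ and $e$ regular. So $R(s,e)\otimes\sgn$ has a constituent $\tau\ne\sgn$. Then $\Spr(\tau)\neq0$, and (\ref{goal}) holds.

\subsection{Type $E_6$}
We use the tables of \cite[\S\S13.2--13.4]{Ca}. Three families have more than one member. Their Springer orbits fill the special pieces
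$$\{E_6(a_3),\,A_5\},\qquad\{D_4(a_1),\,A_3+A_1,\,2A_2+A_1\},\qquad\{A_2,\,3A_1\}.$$
The other fourteen orbits are special pieces by themselves. Thus, for every $\tau$, the orbit $\spc(\Spr(\tau))$ is the special orbit of the family of $\tau$. If $Z(s)$ is a Levi subgroup, (\ref{goal}) therefore follows from (F3).

A centralizer that is not a Levi subgroup has type $4A_1$, $A_3+2A_1$, $3A_2$ or $A_5+A_1$ \cite{So1}. All its simple factors are of type $A$, so $e$ is regular in a Levi subgroup $M$ of $Z(s)$. The representation $\sigma^s_e\otimes\sgn$ is obtained from the sign character of $W_M$ by truncated induction. By transitivity, $R(s,e)\otimes\sgn$ contains the Macdonald representation $\tau=j_{W_M}^W(\sgn)$.

If $M$ is a Levi subgroup of $G^\vee$, then $\Spr(\tau)=d(G^\vee e)$. Otherwise $M$ again has one of the four types above, and \cite{So1,So2} give the following table.
$$
\begin{array}{c|c|c|c|c}
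M & G^\vee e & \tau & \Spr(\tau) & d(G^\vee e)\\ \hline
4A_1 & A_2 & \phi_{15,4} & A_5 & E_6(a_3)\\
A_3+2A_1 & D_4(a_1) & \phi_{60,8} & A_3+A_1 & D_4(a_1)\\
3A_2 & D_4(a_1) & \phi_{10,9} & 2A_2+A_1 & D_4(a_1)\\
A_5+A_1 & E_6(a_3) & \phi_{15,16} & 3A_1 & A_2
\end{array}
$$
In each row the last two orbits lie in the same special piece. This proves (\ref{goal}).

\section{Canonical cells: type $B_3$}

Let $\frg=\mathfrak{so}_7$, so that $\frg^\vee=\mathfrak{sp}_6$ and $X=\bbZ^3$. The roots are $\pm e_i\pm e_j$ and $\pm e_i$. Take
$$\mu=(0.4,\,0.3,\,0.1),\qquad\lambda=(-3,1,1),\qquad p=(-1,0,1).$$
Then $\mu-\lambda=(3.4,-0.7,-0.9)$ and $\mu-p=(1.4,0.3,-0.9)$. A direct check gives
$$\Phi_\lambda=N_p=\{e_1,\ e_1\pm e_2,\ e_1\pm e_3,\ -e_2-e_3\}.$$

\subsection{The prediction}
The first five roots span the nilradical of a parabolic subalgebra with Levi factor $\mathfrak{gl}_1\oplus\mathfrak{so}_5$. The last one is a long root of $\mathfrak{so}_5$. So $\caO_\lambda$ is induced from the minimal orbit of $\mathfrak{so}_5$. It has dimension $4+2\cdot5=14$, and its Jordan type is $(3,3,1)$.

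The group $A(\caO_\lambda)$ has order two. Its classes correspond to the regular nilpotent elements of the subalgebras of types $A_2$ and $3A_1$ \cite{So1}. Both subalgebras have three positive roots. By the definition in \cite{So2}, both orbits $d(\caO_\lambda,C)$ therefore have Springer fibres of dimension three. The only such orbit of $\mathfrak{sp}_6$ is $(2,2,2)$. Thus (\ref{sommers}) predicts
$$\caO^\vee_\lambda=d(\caO_\lambda)=(2,2,2).$$

\subsection{The cell}
The simple roots of $\Psi_p$ are $e_1+e_3$, $-e_2-e_3$ and $e_2$. Let $y$ be as in Section 3, and let $w_0$ be the longest element for $\Psi_p$. By (\ref{Np}), the inversion set of $yw_0$ is
$$\Psi_p\setminus N_p=\{e_2,\ -e_3,\ e_2-e_3\}.$$
So $yw_0$ is an element of length three in the standard parabolic subgroup of type $B_2$. It has a unique reduced expression, and hence lies in the cell of the reflection representation.

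Multiplication by $w_0$ tensors families with $\sgn$. So the special member of the family of $y$ is the reflection representation tensored with $\sgn$. Its orbit in $\mathfrak{sp}_6$ is $(2,2,1,1)$.

Let $a=\pm c_y$, formed with respect to $\Psi_p$ and normalized so that $y$ has coefficient $1$. It lies in the sum of the isotypic components of $\bbC[W]$ for the families in or below that of $y$. Let $Z$ be the closure of the orbit $(2,2,1,1)$. Then $e^p\cdot a(e^\nu)\in M_Z$ by Lemma \ref{lemma-family}, and this element has leading term $\lambda$ by Lemma \ref{lemma-pattern}. By (\ref{cell-lead}),
$$\caO^\vee_\lambda\le(2,2,1,1)<(2,2,2).$$
So (\ref{sommers}) is false. Since $(2,2,1,1)$ is special, we also have $\spc(\caO^\vee_\lambda)\ne d(\caO_\lambda)$. This completes the proof of Theorem \ref{thm-types}, and shows that the hypothesis of Corollary \ref{cor-unob} cannot be dropped.

\begin{thebibliography}{MOY}

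\bibitem[ABP]{ABP} A.-M.~Aubert, P.~Baum, R.~Plymen, \emph{Kazhdan--Lusztig parameters and extended quotients}, arXiv:1102.4172.

\bibitem[BM]{BM} D.~Barbasch, A.~Moy, \emph{Local character expansions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997).

\bibitem[BV]{BV} D.~Barbasch, D.~Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. \textbf{121} (1985).

\bibitem[B1]{B1} R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves}, Invent. Math. \textbf{166} (2006).

\bibitem[B2]{B2} R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group}, Israel J. Math. \textbf{170} (2009).

\bibitem[BB]{BB} S.~Billey, T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003).

\bibitem[BoM]{BoM} W.~Borho, R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris \textbf{292} (1981).

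\bibitem[CC]{CC} E.~Carlsson, R.~Chou, \emph{A descent basis for the Garsia--Procesi module}, arXiv:2403.16278.

\bibitem[Ca]{Ca} R.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[CG]{CG} N.~Chriss, V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Do]{Do} C.-P.~Dong, \emph{Ad-nilpotent ideals and the Shi arrangement}, arXiv:1205.6632.

\bibitem[FR]{FR} J.~F\ae rgeman, S.~Raskin, \emph{Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.

\bibitem[GM]{GM} M.~Geck, G.~Malle, \emph{On special pieces in the unipotent variety}, Experiment. Math. \textbf{8} (1999).

\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford, 2000.

\bibitem[GS]{GS} P.~Gunnells, E.~Sommers, \emph{A characterization of Dynkin elements}, Math. Res. Lett. \textbf{10} (2003), arXiv:math/0212089.

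\bibitem[He]{He} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. \textbf{347} (2010).

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KT]{KT} M.~Kashiwara, T.~Tanisaki, \emph{The characteristic cycles of holonomic systems on a flag manifold related to the Weyl group algebra}, Invent. Math. \textbf{77} (1984).

\bibitem[Ka]{Ka} S.-I.~Kato, \emph{A realization of irreducible representations of affine Weyl groups}, Indag. Math. \textbf{45} (1983).

\bibitem[KL1]{KL1} D.~Kazhdan, G.~Lusztig, \emph{A topological approach to Springer's representations}, Adv. Math. \textbf{38} (1980).

\bibitem[KL2]{KL2} D.~Kazhdan, G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987).

\bibitem[Ke]{Ke} G.~Kennedy, \emph{MacPherson's Chern classes of singular algebraic varieties}, Comm. Algebra \textbf{18} (1990).

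\bibitem[La]{La} G.~Lawton, \emph{Two-sided cells in the affine Weyl group of type $\tilde A_{n-1}$}, J. Algebra \textbf{120} (1989).

\bibitem[L1]{L1} G.~Lusztig, \emph{The two-sided cells of the affine Weyl group of type $\tilde A_n$}, in: Infinite-dimensional groups with applications, Springer, 1985.

\bibitem[L2]{L2} G.~Lusztig, \emph{Cells in affine Weyl groups, II}, J. Algebra \textbf{109} (1987).

\bibitem[L3]{L3} G.~Lusztig, \emph{Cells in affine Weyl groups, III}, J. Fac. Sci. Univ. Tokyo \textbf{34} (1987).

\bibitem[L4]{L4} G.~Lusztig, \emph{Cells in affine Weyl groups, IV}, J. Fac. Sci. Univ. Tokyo \textbf{36} (1989).

\bibitem[LX]{LX} G.~Lusztig, N.~Xi, \emph{Canonical left cells in affine Weyl groups}, Adv. Math. \textbf{72} (1988).

\bibitem[M]{M} R.~MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. \textbf{100} (1974).

\bibitem[MOY]{MOY} S.~Murai, H.~Ohsugi, K.~Yanagawa, \emph{A note on the reducedness and Gr\"obner bases of Specht ideals}, arXiv:2111.05525.

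\bibitem[NY]{NY} D.~Nadler, Z.~Yun, \emph{Spectral action in Betti geometric Langlands}, Israel J. Math. \textbf{232} (2019).

\bibitem[S1]{S1} J.-Y.~Shi, \emph{The Kazhdan--Lusztig cells in certain affine Weyl groups}, Lecture Notes in Math. \textbf{1179}, Springer, 1986.

\bibitem[S2]{S2} J.-Y.~Shi, \emph{The number of $\oplus$-sign types}, Quart. J. Math. Oxford \textbf{48} (1997).

\bibitem[So1]{So1} E.~Sommers, \emph{A generalization of the Bala--Carter theorem for nilpotent orbits}, Int. Math. Res. Notices (1998).

\bibitem[So2]{So2} E.~Sommers, \emph{Lusztig's canonical quotient and generalized duality}, J. Algebra \textbf{243} (2001).

\bibitem[Xi]{Xi} N.~Xi, \emph{Representations of affine Hecke algebras and based rings of affine Weyl groups}, J. Amer. Math. Soc. \textbf{20} (2007).

\end{thebibliography}

\end{document}
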